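\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\bbP{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\cA{{\mathcal A}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\gauss[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand\qedsymbol{$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\bf An Exact Meshalkin Theorem for Projective Geometries}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip

{\it Abstract:}
Consider families of sequences $(a_1,\dots,a_p)$ of flats that decompose a projective geometry of rank $n$ and order $q$ as a direct sum, the flats in position $k$ being allowed no chain of length $l_k$. We prove that, for any positive weight depending only on the ranks, every heaviest family is obtained by prescribing the ranks permitted in each position. This yields the best constant in the LYM inequality. When $l_1=\dots=l_{p-1}=l$ and the last position is free, we find all the largest families: up to order they are the largest of $n+1$ explicit candidates. The results hold for all values of the parameters. They replace upper bounds of Beck and Zaslavsky and of Huang, Liang, Ma, and Wang by exact maxima, and they confirm a uniqueness conjecture of the former authors.

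\section{Setting the Stage}\label{intro}

We solve the extremal problem behind Beck and Zaslavsky's projective analog of Meshalkin's theorem. Their upper bound, as we shall see, is seldom attained.

The problem descends from Sperner's theorem \cite{sperner} on the largest antichain of subsets of a finite set. Erd\H{o}s \cite{erdos} extended that theorem to \emph{$l$-chain-free} families, those with no chain of length $l$ (that is, of $l+1$ members). Meshalkin \cite{meshalkin} extended it to ordered partitions whose parts in each position form an antichain. Beck, Wang, and Zaslavsky \cite{bwz} combined the two extensions and showed that their bound is in general not sharp.

Now let $\bbP^{n-1}(q)$ be a projective geometry of rank $n$ and order $q$, regarded as a lattice of flats with rank function $r$. The set $\cL_j$ of flats of rank $j$ has $\gauss nj$ members, where
\[
\gauss tj=\prod_{i=0}^{j-1}\frac{q^{t-i}-1}{q^{j-i}-1}\ .
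\]
The projective form of Erd\H{o}s's theorem is due to Rota and Harper. An inequality like its part (a) is known as an \emph{LYM inequality}.

\begin{theorem}[\cite{rota}]\label{rh}
If $\cA$ is an $l$-chain-free family of flats, then
\begin{enumerate}
\item[(a)] $\sum_{a\in\cA}\gauss n{r(a)}^{-1}\le l$, and
\item[(b)] $|\cA|$ does not exceed the total size of the $l$ largest classes $\cL_j$.
\end{enumerate}
\end{theorem}

A \emph{Meshalkin sequence} is a sequence $a=(a_1,\dots,a_p)$ of flats that span the geometry and have total rank $n$. Its \emph{shape} is $r(a)=(r(a_1),\dots,r(a_p))$. We shall use two counts from \cite{bz}: a flat of rank $j$ has $q^{j(n-j)}$ complements, and the number of Meshalkin sequences of shape $\alpha$ is
\[
w(\alpha)=\frac{g_n}{g_{\alpha_1}\cdots g_{\alpha_p}}\ ,\qquad\text{where}\quad g_j=d_1\cdots d_j\quad\text{and}\quad d_j=q^{j-1}(q^j-1)\ .
\]
(In \cite{bz} this number is written $\gauss n\alpha q^{s_2(\alpha)}$.) For a family $\cM$ of sequences, $\cM_k$ is the set of flats that appear in position $k$. Throughout, $n\ge0$, $p\ge2$, and $q\ge2$.

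\begin{theorem}[Beck and Zaslavsky \cite{bz}]\label{old}
Suppose $\cM$ is a family of Meshalkin sequences of length $p$ and $\cM_1,\dots,\cM_{p-1}$ are $l$-chain-free, where $l\ge1$. Then
\begin{enumerate}
\item[(a)] $\sum_{a\in\cM}1/w(r(a))\le l^{p-1}$, and
\item[(b)] $|\cM|$ does not exceed the sum of the $l^{p-1}$ largest numbers $w(\alpha)$.
\end{enumerate}
\end{theorem}

Given positive integers $l_1,\dots,l_p$, call a family $\cM$ of Meshalkin sequences \emph{admissible} if every $\cM_k$ is $l_k$-chain-free. Taking $l_p=n+1$ leaves the last position free. The strongest extension of Theorem \ref{old} that we know is the following.

\begin{theorem}[Huang, Liang, Ma, and Wang \cite{hlmw}]\label{hlmw}
For admissible families in the lattice of subspaces of $\mathbb F_q^n$, both parts of Theorem \ref{old} hold with $l_1\cdots l_p/\max_kl_k$ in place of $l^{p-1}$.
\end{theorem}

These bounds limit the number of shapes but ignore how the shapes fit together. The obvious way to build an admissible family is to choose sets $L_k$ of nonnegative integers with $|L_k|\le l_k$ and to take every Meshalkin sequence whose shape lies in $L_1\times\dots\times L_p$. We call such a family \emph{homogeneous}. The word, and the aim of treating all weights at once, come from the theory of more-part Sperner families \cite{ek}. Our first theorem says that no other construction does as well.

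\begin{theorem}\label{homog}
Fix positive integers $l_1,\dots,l_p$.
\begin{enumerate}
\item[(a)] Let $\omega$ be any positive function on shapes. Every admissible family that maximizes $\sum_{a\in\cM}\omega(r(a))$ is homogeneous.
\item[(b)] The maximum of $\sum_{a\in\cM}1/w(r(a))$ over admissible families equals the coefficient of $x^{n_0}$ in
\[
\prod_{k=1}^p(1+x+\dots+x^{l_k-1})\ ,\qquad\text{where}\quad n_0=\min\Big(n,\Big\lfloor\frac12\sum_k(l_k-1)\Big\rfloor\Big)\ .
\]
\end{enumerate}
\end{theorem}

For instance, if all $l_k=2$ and $n\ge\lfloor p/2\rfloor$, the true LYM constant is $\binom p{\lfloor p/2\rfloor}$, where Theorem \ref{hlmw} gives $2^{p-1}$.

In the situation of Theorem \ref{old} we can also say which ranks to choose. For $0\le t\le n$, divide $t$ into the nearly equal parts $t_k=\lfloor(t+k-1)/(p-1)\rfloor$, $1\le k<p$. Let $\cH_t$ consist of all Meshalkin sequences with
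\[
t_k\le r(a_k)<t_k+l\qquad\text{for every }k<p\ .
\]
We write $[x^n]$ for the coefficient of $x^n$.

\begin{theorem}\label{main}
Let $\cM$ satisfy the hypotheses of Theorem \ref{old}.
\begin{enumerate}
\item[(a)] $\displaystyle|\cM|\le\max_{0\le t\le n}|\cH_t|=g_n\max_{0\le t\le n}\,[x^n]\Big(\sum_{j=0}^n\frac{x^j}{g_j}\Big)\prod_{k=1}^{p-1}\Big(\sum_{j=t_k}^{t_k+l-1}\frac{x^j}{g_j}\Big)$.
\item[(b)] Equality holds if and only if some permutation of the first $p-1$ positions turns $\cM$ into a largest one of the families $\cH_t$.
\end{enumerate}
\end{theorem}

Since the $d_j$ increase, moving a unit from one entry of a shape to an entry smaller by at least $2$ strictly increases $w$. The case $l=1$ therefore gives the uniqueness conjectured in \cite[Section 1]{bz}.

\begin{corollary}\label{anti}
A family in which $\cM_1,\dots,\cM_{p-1}$ are antichains is largest possible if and only if it consists of all Meshalkin sequences of one shape, each entry of which is $\lfloor n/p\rfloor$ or $\lceil n/p\rceil$. \hfill\qedsymbol
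\end{corollary}

In Section \ref{slack} we show that Theorem \ref{main} strictly lowers the bound of Theorem \ref{old}(b) whenever $p\ge3$ and $2\le l\le n$, apart from $(p,l)=(3,2)$. Section \ref{partial} treats sequences that need not span. Our method needs $q\ge2$ and does not settle the corresponding problem for sets.

\section{Proof of Theorem \ref{homog}}\label{proofhomog}

The proof plays two inequalities against each other. The first says that an antichain loses much by spreading over several ranks. The second says that little can be gained from the dependence among the members of a Meshalkin sequence. It is of Brascamp--Lieb type; compare the inequality of Carlen, Lieb, and Loss for permutations \cite{cll}, whose exponent is $1/2$.

The point is that one exponent $\theta$ serves for both. If $n\le2$, put $\theta=1/3$. If $n\ge3$, put $\theta=1-1/\nu$, where
\[
\nu=\begin{cases}n&\text{if $q\ge3$ or $n\le4$},\\ 13/3&\text{if $q=2$ and $n=5$},\\ n-1&\text{if $q=2$ and $n\ge6$}.\end{cases}
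\]
The \emph{density} of $A\subseteq\cL_j$ is $\mu(A)=|A|/|\cL_j|$.

\begin{proposition}\label{power}
Every antichain $\cA$ of flats satisfies $\sum_j\mu(\cA\cap\cL_j)^\theta\le1$.
\end{proposition}

\begin{proposition}\label{corr}
Let $\alpha$ be a shape, let $A_k\subseteq\cL_{\alpha_k}$, and put $X=\prod_k\mu(A_k)$. Let $z$ be the probability that a uniformly random Meshalkin sequence of shape $\alpha$ lies in $A_1\times\dots\times A_p$. Then $z\le X^\theta$, with strict inequality if $0<X<1$.
\end{proposition}

Both are immediate for $n\le2$. An antichain then lies in one rank; and if $X>0$, at most two densities differ from $1$, so that $z\le\min_k\mu(A_k)\le X^{1/2}$. In proving the propositions we therefore assume $n\ge3$. We write $N_j=(q^j-1)/(q-1)$ for the number of points in a flat of rank $j$, and $N=N_n$.

\subsection*{Antichains}
We need two known estimates of shadows.

\begin{lemma}\label{shadow}
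Let $2\le k\le n-1$. Suppose $A\subseteq\cL_k$ and $B\subseteq\cL_{k-1}$ have densities $x$ and $y$, and no member of $A$ contains a member of $B$.
\begin{enumerate}
\item[(a)] {\rm(Rossman \cite[Theorem 1]{rossman})} We have $xy\le\sigma^2(1-x)(1-y)$, where $\sigma^2=qN_{k-1}N_{n-k}/(N_kN_{n-k+1})<1$.
\item[(b)] {\rm(Chowdhury and Patk\'os \cite{cp})} If $n\ge4$ and $|A|=\gauss tk$ with $t\ge k$ real, then at least $\gauss t{k-1}$ flats of rank $k-1$ lie in members of $A$.
\end{enumerate}
\end{lemma}

These results are stated for vector spaces, which covers $n\ge4$. Part (a) holds in every projective plane as well. Indeed, the incidence matrix $M$ satisfies $MM^{\mathsf T}=qI+J$, so the second singular value of $M/(q+1)$ is $\sqrt q/(q+1)=\sigma$, whence $0\ge xy-\sigma\sqrt{x(1-x)y(1-y)}$.

\begin{lemma}\label{twolevel}
For $1\le k\le n$, let $A$, $B$, $x$, $y$ be as in Lemma \ref{shadow}. Then $x^\theta+y^\theta\le1$.
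\end{lemma}

\begin{proof}
We may assume $x,y>0$, so that $2\le k\le n-1$, and by duality that $x\le y$. Put $j=n-k$, $x_0=N_j/N$, and $y_0=1-N_{j+1}/N$. These are the densities when $A$ consists of the flats in a hyperplane and $B$ of those not in it. They give equality in Lemma \ref{shadow}(a). We claim that
\begin{equation}\label{hyper}
x_0^\theta\le\theta(1-y_0)\ .
\end{equation}
This is equivalent to $N\le\theta^\nu q^\nu F$, where $F=N_j\big(1+1/(qN_j)\big)^\nu$. Recall that $(1-1/\nu)^\nu$ increases with $\nu$. If $\nu=n$, then $\theta^\nu\ge8/27$ and $(q-1)F\ge27/8$. (The latter is clear for $q=2$, $j=1$; otherwise $(q-1)F\ge(q-1)(N_j+3/q)\ge4$.) As $N<q^n/(q-1)$, the claim follows. In the other cases $q=2$, and we estimate $F$ separately for $N_j=1$, $N_j=3$, and $N_j\ge7$. For $n=5$ we get $F>5$, and $(3/4)^4\cdot20\cdot5>31$. For $n\ge6$ we get $F>6.4$, and $\theta^\nu F>(4/5)^5\cdot6.4>2$. This proves \eqref{hyper}.

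Suppose $x<x_0$. Then $1\le|A|<\gauss{n-1}k$, so $k\le n-2$, $n\ge4$, and $|A|=\gauss tk$ with $k\le t<n-1$. The numbers $c_i=(q^{t-i}-1)/(q^{n-1-i}-1)$ decrease with $i$, and $x/x_0=c_0\cdots c_{k-1}$. By Lemma \ref{shadow}(b), and because $k\le\nu$,
\[
\frac{1-y}{1-y_0}\ge c_0\cdots c_{k-2}\ge(x/x_0)^{1-1/k}\ge(x/x_0)^\theta\ .
\]
Now \eqref{hyper} gives $x^\theta\le\theta(1-y)\le1-y^\theta$.

Suppose instead that $x\ge x_0$. Increase the number $y$ until Lemma \ref{shadow}(a) becomes an equality. Then $x/(1-x)=\sigma e^{-t}$ and $y/(1-y)=\sigma e^t$ for some $t\in[0,t_0]$, where $t_0$ corresponds to $(x_0,y_0)$. Regard $h=x^\theta+y^\theta$ as a function of $t\ge0$. Its derivative has the sign of
\[
\ell(t)=\ln\frac{y^\theta(1-y)}{x^\theta(1-x)}\ .
\]
We have $\ell(0)=0$ and $\ell'=2\theta-(1+\theta)(x+y)$. Since
\[
x+y=1-\frac{1-\sigma^2}{1+\sigma^2+2\sigma\cosh t}
\]
increases, $\ell$ is concave. Thus, once $h'$ is negative it stays negative. But $h(t_0)\le1$ by \eqref{hyper}, while $h\to1$ as $t\to\infty$. Hence $h'\ge0$ on $[0,t_0]$, and $h\le1$ there.
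\end{proof}

\begin{proof}[Proof of Proposition \ref{power}]
Let $\mu_k=\mu(\cA\cap\cL_k)$. Let $v_k$ be the density of the flats of rank $k$ that properly contain a member of $\cA$. Those that contain a member, properly or not, have density $u_k=v_k+\mu_k$. Lemma \ref{twolevel} gives $u_{k-1}^\theta+(1-v_k)^\theta\le1$. The concave function $(v+\mu_k)^\theta+(1-v)^\theta$ equals $1+\mu_k^\theta$ at both ends of the interval $0\le v\le1-\mu_k$, so
\[
u_k^\theta\ge\mu_k^\theta+1-(1-v_k)^\theta\ge\mu_k^\theta+u_{k-1}^\theta\ .
\]
Sum over $k$, using $u_0=\mu_0$ and $u_n\le1$.
\end{proof}

\subsection*{Random Meshalkin sequences}
We start with a crude bound. Let $\phi_j=\prod_{i=1}^j(1-q^{-i})$. From $g_j=q^{j^2}\phi_j$ and $\gauss nj\le q^{j(n-j)}/\phi_j$ we get $w(\alpha)\ge\phi_n\prod_k\gauss n{\alpha_k}$. So, for a uniformly random Meshalkin sequence $a$ of shape $\alpha$ and any functions $f_k\ge0$,
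\begin{equation}\label{crude}
\E\prod_kf_k(a_k)\le\phi_n^{-1}\prod_k\E f_k\ .
\end{equation}
Here $\phi_n\ge(1-q^{-1})(1-\sum_{i=2}^nq^{-i})$, so $\phi_n^{-1}<4$ always, and $\phi_n^{-1}<2$ if $q\ge3$.

Next we treat sequences of length two. Put
\[
\lambda=q^{-n/2}\qquad\text{and}\qquad Y_0=(1+1/\lambda)^{-2}\ .
\]
The eigenvalues in the following proof are known (see \cite{brouwer}); we derive them because we also need the eigenvectors.

\begin{lemma}\label{pair}
Let $(a,b)$ be a uniformly random pair of complementary flats of ranks $j$ and $n-j$, where $0<j<n$. Let $f:\cL_j\to[0,1]$ and $h:\cL_{n-j}\to[0,1]$, with $Y=\E f\cdot\E h>0$.
\begin{enumerate}
\item[(a)] $\E f(a)h(b)\le(1-\lambda)Y+\lambda\sqrt Y$.
\item[(b)] If $q=2$ and $Y\le Y_0$, then $\E f(a)h(b)\le2Y(Y_0/Y)^{1/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $j\le n-j$. Inner products refer to the uniform probability measures. Let $Kh(a)$ be the average of $h$ over the complements of $a$. The adjoint $K^*$ also averages over complements, and we are to bound $\langle f,Kh\rangle$.

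For a flat $c$ of rank $i\le j$, let $\xi_c$ and $\eta_c$ be the indicator functions of the flats containing $c$ in $\cL_j$ and $\cL_{n-j}$, respectively. By counting complements in the interval above $c$, we find that $K\eta_c(a)$ is $q^{-ij}$ if $a$ misses $c$ and is $0$ otherwise. M\"obius inversion turns this into
\[
K\eta_c=q^{-ij}\sum_{c'\le c}(-1)^{r(c')}q^{\binom{r(c')}2}\xi_{c'}\ .
\]
The same holds for $K^*\xi_c$, with $\eta$ for $\xi$ and $n-j$ for $j$. Let $U_i$ and $U_i'$ be the spans of the $\xi_c$ and of the $\eta_c$ with $r(c)\le i$. Then $KU_i'\subseteq U_i$ and $K^*U_i\subseteq U_i'$, and $KK^*$ acts on $U_i/U_{i-1}$ as the scalar $q^{-i(n-i+1)}$. Being self-adjoint, it acts as that scalar on $U_i\cap U_{i-1}^\perp$. Note that $U_j$ contains all functions on $\cL_j$.

Write $f=\E f+f_1+f_2$ with $f_1\in U_1\cap U_0^\perp$ and $f_2\perp U_1$, and decompose $h$ likewise. The cross terms vanish, so
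\[
\langle f,Kh\rangle/Y=1+\tau_1+\tau_2\ ,\qquad\text{where}\quad\tau_i=\langle f_i,Kh_i\rangle/Y\ .
\]
We have $\|K^*f_1\|=\lambda\|f_1\|$ and $\|K^*f_2\|\le q\lambda^2\|f_2\|$. The product of the variances of $f$ and $h$ is at most $Y(1-\E f)(1-\E h)\le Y(1-\sqrt Y)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\frac{|\tau_1|}\lambda+\frac{|\tau_2|}{q\lambda^2}\le Y^{-1/2}-1\ .
\end{equation}
As $q\lambda\le1$, this proves (a).

For (b) we first show that $\tau_1\le1$. Let $\pi=N_j/N$ and $\pi'=N_{n-j}/N$, so that $1-\pi=q^j\pi'$. For points $c$, put $\bar\xi_c=\xi_c-\pi$ and $\bar\eta_c=\eta_c-\pi'$. The $\bar\xi_c$ are the $N$ vertices of a regular simplex centered at $0$, with squared norm $\pi(1-\pi)$, so
\[
f_1=\frac{N-1}{N\pi(1-\pi)}\sum_c\langle f,\bar\xi_c\rangle\bar\xi_c\ .
\]
Also $K^*\bar\xi_c=-q^{j-n}\bar\eta_c$, and for all $a\in\cL_j$ and $b\in\cL_{n-j}$,
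\[
\sum_c\bar\xi_c(a)\bar\eta_c(b)=N_{r(a\wedge b)}-N\pi\pi'\ge-N\pi\pi'\ .
\]
Because $f,h\ge0$, it follows that $\tau_1=\langle K^*f_1,h\rangle/Y\le(N-1)q^{-n}<1$.

Now let $q=2$ and $u=(Y_0/Y)^{1/n}\ge1$. From $\tau_1\le1$ and \eqref{cs},
\[
1+\tau_1+\tau_2\le2+2\lambda^2(Y^{-1/2}-1-1/\lambda)=2+2\lambda^2(1+1/\lambda)(u^{n/2}-1)\ .
\]
The last expression is convex in $u$, and it equals $2$ at $u=1$ and $4-2\lambda^2$ at $u=2$. So it is at most $2u$ for $u\le2$. For $u>2$, use \eqref{crude}.
\end{proof}

We shall reduce a longer sequence to a pair by dividing it into two groups. The cost of doing so is measured by $\Gamma=N/(N-D)$, where
\[
D=\frac{N_m+N_{n-m}-n}{q-1}\quad\text{with}\quad m=\lfloor2n/3\rfloor\ ,
\]
except that for $q=2$ we take $D=10$ if $n=6$ and $D=53$ if $n=9$. Put $X_1=Y_0/\Gamma$ if $q=2$, and $X_1=2^{-n}$ if $q\ge3$. The next lemma collects the arithmetic.

\begin{lemma}\label{numbers}
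We have $1\le\Gamma<2$. For $X=1/4$ and for $X=X_1$,
\begin{equation}\label{check}
(1-\lambda)\Gamma+\lambda\sqrt{\Gamma/X}<X^{-1/\nu}\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $i=n-m=\lceil n/3\rceil$. Then $D/N\le(q^{-i}+q^{-m})/(q-1)$. Let $\Lambda$ be the left side of \eqref{check} at $X=1/4$; thus $\Lambda\le\Gamma(1+\lambda)$.

Suppose $q\ge3$. Then $D/N\le3^{-i}$, and $D/N\le1/13$ if $n=3$. Hence $D/N\le\min(\frac19,\frac2{3n})$ and $\Gamma\le\min(\frac98,1+\frac3{4n})$. Since $\lambda<0.6/n$, we get $\Lambda\le e^{1.35/n}<4^{1/n}$. At $X_1$ the left side is at most $\frac98\big(1+(2/3)^{3/2}\big)<2$, as required.

Suppose $q=2$. At $X_1$ the left side is $2\Gamma$, so we need $(2\Gamma)^\nu<1/X_1=\Gamma(1+2^{n/2})^2$. The table settles $n\le9$. In each pair of rows the first is rounded up and the second down.
\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|ccccccc}
n&3&4&5&6&7&8&9\\
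\Gamma&\frac76&\frac{15}{13}&\frac{31}{26}&\frac{63}{53}&\frac{127}{112}&\frac{17}{15}&\frac{511}{458}\\ \hline
\Lambda&1.518&1.403&1.368&1.313&1.222&1.196&1.160\\
4^{1/\nu}&1.587&1.414&1.377&1.319&1.259&1.219&1.189\\ \hline
(2\Gamma)^\nu&12.8&28.4&43.3&76.0&136.1&307.5&614.8\\
1/X_1&17.0&28.8&52.8&96.2&171.9&327.5&622.8
\end{array}
\]
For $n\ge10$ we have $\Gamma^{n-2}\le2$. Indeed, for $n=10,11,12$ the values $D/N=\frac{68}{1023},\frac{131}{2047},\frac{258}{4095}$ are below $\frac1{15}$, and $(15/14)^{10}<2$. For $n\ge13$ we have $i\ge5$ and $m\ge i+3$, so $D/N\le\frac98\,2^{-i}\le\frac1{2(3i-2)}\le\frac1{2(n-2)}$, and Bernoulli's inequality applies. Consequently $(2\Gamma)^{n-1}\le2^n\Gamma<1/X_1$, and
\[
\ln\Lambda\le\frac{\ln2}{n-2}+2^{-n/2}<\frac{0.8}{n-1}+\frac{0.3}{n-1}<\frac{\ln4}{n-1}\ .\qedhere
\]
\end{proof}

In the situation of Proposition \ref{corr}, let $z_S$ be the probability that $a_k\in A_k$ for all $k\in S$.

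\begin{lemma}\label{split}
If all $\alpha_k>0$ and $X>0$, the positions can be divided into nonempty sets $S$ and $T$ so that
\[
z_Sz_T\le\gamma X\ ,\qquad\text{where}\quad\gamma=\min\big(\Gamma,X^{-\log_4\Gamma}\big)\ .
\]
\end{lemma}

\begin{proof}
Choose the division so that $s=\sum_{k\in S}\alpha_k$ is at least $n/2$ and as small as possible. We claim that
\[
D':=\frac{N_s+N_{n-s}-\sum_kN_{\alpha_k}}{q-1}\le D\ .
\]
The sequence $N_j-j$ is nonnegative, nondecreasing, and convex. If $|S|=1$, then $(q-1)D'\le N_{n-s}-(n-s)$ with $n-s\le n/2$, and the claim follows. If $|S|>1$, every $\alpha_k$ with $k\in S$ is at least $2s-n$, or else moving $k$ to $T$ would improve the division. Thus $s\ge2(2s-n)$, that is, $s\le m$. Convexity and $\sum_kN_{\alpha_k}\ge n$ now give the claim outside the two exceptional cases. In those cases, $s<m$ gives $D'\le8$ and $D'\le37$, respectively, while $s=m$ forces $S$ to have two entries $n/3$, giving $D'\le10$ and $D'\le53$.

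Call flats \emph{independent} if the rank of their join is the sum of their ranks. Every subsequence of $a$ is uniformly distributed on the independent sequences of its shape, since these all have equally many completions. Reveal the flats indexed by $S$ one at a time. Suppose those preceding $a_k$ have total rank $t$. A uniformly random flat of rank $\alpha_k$ meets their join with probability at most
\[
\delta_k=\frac{N_tN_{\alpha_k}}N=\frac{N_{t+\alpha_k}-N_t-N_{\alpha_k}}{(q-1)N}\ .
\]
Treat $T$ in the same way. The $\delta_k$ add up to $D'/N$, so the numbers $c_k=1/(1-\delta_k)$ have product at most $\Gamma<2$.

The joint distribution of $a_k$ and the sequence of its predecessors is at most $c_k$ times the product of its two marginals. Let $E$ be the event that the predecessors lie in their sets, let $E'$ be the event $a_k\in A_k$, and put $y=\Pr(E)\Pr(E')$. These events have the same covariance as their complements, so
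\[
\Pr(E\cap E')\le y+(c_k-1)\min\big(y,(1-\sqrt y)^2\big)\le\min\big(c_ky,\ y^{1-\log_4c_k}\big)\ .
\]
The last step is clear for $y\le1/4$. Otherwise $v=y^{-1/2}\in[1,2]$, and by concavity $1+(c_k-1)(v-1)^2\le1+(c_k-1)(v-1)\le v^{\log_2c_k}$.

By induction, using $(1-\epsilon)(1-\epsilon')\ge1-\epsilon-\epsilon'$ in the exponents, we obtain $z_S\le\min(C_SX_S,X_S^{1-\log_4C_S})$, where $C_S=\prod_{k\in S}c_k$ and $X_S=\prod_{k\in S}\mu(A_k)$. Multiply by the corresponding bound for $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{corr}]
We may assume $0<X<1$. Discard the zero entries of $\alpha$; at least two entries remain. Take $S$ and $T$ from Lemma \ref{split}. The joins of the two groups form a uniformly random complementary pair, and given this pair the groups are stochastically independent. Let $f$ and $h$ be the conditional probabilities that the respective groups lie in their sets. Then Lemma \ref{pair} bounds $z$, with $Y=z_Sz_T\le\gamma X$. (If $Y=0$, then $z=0$.) Both bounds in that lemma increase with $Y$.

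Lemma \ref{pair}(a) gives
\[
z/X^\theta\le X^{1/\nu}\big((1-\lambda)\gamma+\lambda\sqrt{\gamma/X}\big)\ .
\]
On each of the intervals $[X_1,\frac14]$ and $[\frac14,1]$, the right side is a positive combination of powers of $X$, hence a convex function of $\ln X$. It equals $1$ at $X=1$, and by Lemma \ref{numbers} it is less than $1$ at $\frac14$ and at $X_1$. Thus $z<X^\theta$ for $X_1\le X<1$.

Let $X<X_1$. If $q\ge3$, then \eqref{crude} gives $z<2X<X^\theta$. If $q=2$, then $Y\le\Gamma X<Y_0$. Lemmas \ref{pair}(b) and \ref{numbers}, with $\nu\le n$, give
\[
z\le2\Gamma X(X_1/X)^{1/n}<X_1^{-1/\nu}X(X_1/X)^{1/\nu}=X^\theta\ .\qedhere
\]
\end{proof}

\subsection*{The theorem}
The two propositions now fit together.

\begin{proof}[Proof of (a)]
Let $\cM$ be admissible and put $y_{k,j}=\mu(\cM_k\cap\cL_j)^\theta\in[0,1]$. By repeatedly removing minimal elements we divide $\cM_k$ into at most $l_k$ antichains. Since $x^\theta$ is subadditive, Proposition \ref{power} gives $\sum_jy_{k,j}\le l_k$. Proposition \ref{corr}, applied to each shape, gives
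\begin{equation}\label{multi}
\sum_{a\in\cM}\omega(r(a))\le\sum_\alpha\omega(\alpha)w(\alpha)\,y_{1,\alpha_1}\cdots y_{p,\alpha_p}\ .
\end{equation}
The right side is linear in each vector $(y_{k,j})_j$, with nonnegative coefficients. As in the usual deduction of Theorem \ref{rh}(b) from (a), it does not decrease if we replace that vector by one with $1$'s at the $\min(l_k,n+1)$ largest coefficients and $0$'s elsewhere. After we do this for $k=1,\dots,p$ in turn, it is the weight of a homogeneous family.

Hence, if $\cM$ has maximum weight, \eqref{multi} is an equality shape by shape. Let $L_k$ be the set of ranks occurring in $\cM_k$. A shape that occurs in $\cM$ has $X>0$, and so $X=1$ by the strictness in Proposition \ref{corr}. Thus $\cM_k$ is the union of the $\cL_j$ with $j\in L_k$, and $|L_k|\le l_k$. Equality in \eqref{multi} now says that $\cM$ contains every sequence with shape in $L_1\times\dots\times L_p$.
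\end{proof}

\begin{proof}[Proof of (b)]
By (a) with $\omega=1/w$, we must maximize the number of shapes in $L_1\times\dots\times L_p$. Encode such a shape $\alpha$ by $(i_1,\dots,i_p)$, where $i_k$ is the number of members of $L_k$ below $\alpha_k$. The codes form an antichain in the product of the chains $\{0,\dots,l_k-1\}$, and each has $\sum_ki_k\le n$. This product can be partitioned into saturated chains symmetric about its middle \cite{btk}. Every such chain that contains a code meets level $n_0$, so the size of that level is an upper bound. It is attained by $L_k=\{0,\dots,l_k-1\}$ for $k<p$ and $L_p=\{n-n_0,\dots,n-n_0+l_p-1\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $\cM$ be a largest family satisfying the hypotheses, and let $L_k$ be the set of ranks in $\cM_k$. By Theorem \ref{homog}(a) with $l_p=n+1$, and by maximality, $|L_k|\le l$ for $k<p$ and $\cM$ consists of all Meshalkin sequences with $r(a_k)\in L_k$ for $k<p$. The main task is to show that these sets have no gaps. We do so by estimating one covariance in two ways.

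A \emph{Bernoulli sum} is an integer plus a finite sum of independent random variables with values in $\{0,1\}$. We need a quantitative form of Darroch's theorem \cite{darroch} that its mode is close to its mean. The reduction to equal probabilities is Hoeffding's \cite{hoeffding}.

\begin{lemma}\label{bern}
A Bernoulli sum $S$ with mean $m$ satisfies
\begin{align*}
\Pr(S=n)&\ge\min(1,m-n+1)\Pr(S=n-1)\ ,\\
\Pr(S=n-1)&\ge\min(1,n-m)\Pr(S=n)\ .
\end{align*}
\end{lemma}

\begin{proof}
The second inequality is the first for $2n-1-S$. In the first we may assume $\epsilon=m-n+1>0$. Minimize the left side minus the right over the success probabilities, keeping $m$ fixed and making as many of them $0$ or $1$ as possible. When two probabilities vary with fixed sum, the objective is affine in their product. Hence those in $(0,1)$ are all equal, and $S$ is an integer $c$ plus a binomial variable with, say, $M$ trials. Put $k=n-1-c$. If $k<0$ there is nothing to prove. Otherwise the binomial variable has mean $k+\epsilon<M$, and
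\[
\frac{\Pr(S=n)}{\Pr(S=n-1)}=\frac{M-k}{M-k-\epsilon}\cdot\frac{k+\epsilon}{k+1}\ge\min(1,\epsilon)\ .\qedhere
\]
\end{proof}

A \emph{run} of $L_k$ is a maximal subset of consecutive integers. Let $\alpha$ be the shape of a uniformly random member of $\cM$. For $k<p$, let $R_k$ be the run of $L_k$ containing $\alpha_k$, and put $\rho=(R_1,\dots,R_{p-1})$.

Note that $d_0=0$ and $d_{j+1}>4d_j$. Let $\chi$ be the piecewise linear function on $[0,\infty)$ that interpolates the values $\chi(d_j)=d_{j+1}$. The differences $d_{j+1}-d_j=(q-1)q^{j-1}\big((q+1)q^j-1\big)$ have decreasing successive ratios, so $\chi$ is positive, increasing, and concave. Define
\[
G=\ln\chi\big(\E[d_{\alpha_p}\mid\rho]\big)\qquad\text{and}\qquad\psi_k(R)=\E[G\mid R_k=R]-\E G\ ,
\]
and put $\kappa=\ln\frac85$.

\begin{lemma}\label{runs}
If $R$ is a lower run of $L_k$ than $R'$, then $\psi_k(R')\ge\psi_k(R)$. Unless both runs are singletons, $\psi_k(R')\ge\psi_k(R)+\kappa$.
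\end{lemma}

\begin{proof}
For $j\ge0$, let $W(j)$ count the Meshalkin sequences with $r(a_k)=j$ and with $r(a_i)\in L_i$ for all other $i<p$. Because $\cM$ is largest, $W(v)\le W(j)$ whenever $v\notin L_k$ and $j\in L_k$.

Consider any run $R=\{b,\dots,c\}$, and write $W(R)=\sum_{j\in R}W(j)$. Moving a unit between the $k$th and last entries in the formula for $w$, we obtain
\begin{align*}
\E[d_{\alpha_p}\mid R_k=R]&=\sum_{j=b}^c\frac{W(j+1)}{W(R)}\,d_{j+1}\ ,\\
\E[1/d_{\alpha_p+1}\mid R_k=R]&\le\sum_{j=b}^c\frac{W(j-1)}{W(R)}\,\frac1{d_j}\qquad(b\ge1)\ .
\end{align*}
In each sum the coefficients total at most $1$, so the sums are at most $d_{c+1}$ and $1/d_b$. If $b<c$, then $W(c+1)$ and $W(b-1)$ are at most $\frac12W(R)$, and the bounds improve to $\frac12(d_c+d_{c+1})$ and $\frac12(1/d_b+1/d_{b+1})\le5/(8d_b)$. Observe that
\[
\chi\big(\tfrac12(d_c+d_{c+1})\big)=\tfrac12(d_{c+1}+d_{c+2})\le\tfrac58d_{c+2}\ .
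\]
By Jensen's inequality $G\ge\E[\ln d_{\alpha_p+1}\mid\rho]$, and then
\[
-\ln\E[1/d_{\alpha_p+1}\mid R_k=R]\le\E[G\mid R_k=R]\le\ln\chi\big(\E[d_{\alpha_p}\mid R_k=R]\big)\ .
\]
Thus $\E[G\mid R_k=R]$ is at most $\ln d_{c+2}$ and, if $b\ge1$, at least $\ln d_b$. Each bound improves by $\kappa$ when $b<c$. The lemma follows, since every higher run begins at $c+2$ or later.
\end{proof}

\begin{lemma}\label{interval}
Each $L_k$ with $k<p$ has only one run.
\end{lemma}

\begin{proof}
Suppose not. We can always lower $\alpha_k$ within $L_k$ and add the difference to $\alpha_p$, so $\alpha_p$ is not identically $0$. Hence there is $x>0$ with $\ln\chi(x)=\E G$.

Give each finite interval $R$ of nonnegative integers the probability distribution proportional to $x^j/g_j$, and call its mean $m(R)$. A polynomial whose coefficients are positive and satisfy $c_j^2\ge4c_{j-1}c_{j+1}$ has only real zeros \cite{hutchinson}. As $d_{j+1}>4d_j$, our distribution is therefore that of a Bernoulli sum. For each value of $\rho$, let $S_\rho$ be the sum of independent variables so distributed on $R_1,\dots,R_{p-1}$ and $\{0,\dots,n\}$, and let $m_\rho$ be its mean. Conditioned on $S_\rho=n$, these variables have the distribution of $\alpha$ given $\rho$. Since $d_j/g_j=1/g_{j-1}$,
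\[
\E[d_{\alpha_p}\mid\rho]=xQ_\rho\ ,\qquad\text{where}\quad Q_\rho=\frac{\Pr(S_\rho=n-1)}{\Pr(S_\rho=n)}\ .
\]
Now $\chi(y)$ increases and $\chi(y)/y$ decreases, so $G-\E G$ lies between $0$ and $\ln Q_\rho$.

First we bound $\Cov(G,m_\rho)$ from below. By Lemma \ref{runs}, each $L_k$ has a run $R_k^0$ that minimizes $|\psi_k|$ and has $\psi_k\le0$ on all lower runs and $\psi_k\ge0$ on all higher ones. Call a run \emph{central} if it is $R_k^0$ or has $|\psi_k|<\kappa/2$. By the same lemma, if $L_k$ has several central runs, they are all singletons. Call $\rho$ central if all its runs are, and let $P$ be the probability that $\rho$ is not central. Different runs of $L_k$ have means at least $2$ apart, so
\begin{equation}\label{cov}
\Cov(G,m_\rho)=\sum_{k<p}\E\big[\psi_k(R_k)\big(m(R_k)-m(R_k^0)\big)\big]\ge\kappa P\ .
\end{equation}

Next we bound it from above. The $S_\rho$ with $\rho$ central are integer translates of one another in distribution, so their means take at most one value in the open interval $(n-1,n)$. Let $\tau$ be that value, or $n$ if there is none. The covariance is the expectation of
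\[
Z=(G-\E G)(m_\rho-\tau)\ .
\]
By Lemma \ref{bern}, $Q_\rho\le1$ if $m_\rho\ge n$, and $Q_\rho\ge1$ if $m_\rho\le n-1$. In either case $Z\le0$. In particular $Z\le0$ for every central $\rho$. If $m_\rho=n-1+\epsilon$ with $0<\epsilon<1$, that lemma gives $1-\epsilon\le Q_\rho\le1/\epsilon$, and so
\[
Z\le\max\Big(\epsilon\ln\frac1\epsilon,\ (1-\epsilon)\ln\frac1{1-\epsilon}\Big)\le\frac1e\ .
\]
Hence $\Cov(G,m_\rho)\le P/e$. As $\kappa>0.47>1/e$, we conclude that $P=0$.

Thus all the $S_\rho$ are translates of one Bernoulli sum, whose distribution is strictly log-concave by Newton's inequalities. So $Q_\rho$, and with it $G$, is a strictly decreasing function of $m_\rho$. But $m_\rho$ is not constant, because in a position with two runs we can pass from the higher to the lower without changing the other runs. Therefore $\Cov(G,m_\rho)<0$, contrary to \eqref{cov}.
\end{proof}

\begin{proof}[Proof of (a) and (b)]
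Let $b_k=\min L_k$; then $t=\sum_{k<p}b_k\le n$. By Lemma \ref{interval} and maximality, $\cM$ consists of all Meshalkin sequences with $b_k\le r(a_k)<b_k+l$ for $k<p$.

Suppose two of the $b_k$ differ by more than $1$, say $b_2\ge b_1+2$. Replace them by $b_1+1$ and $b_2-1$. Fix $\alpha_3,\dots,\alpha_p$ as they occur in some shape of $\cM$, and thereby fix $M=\alpha_1+\alpha_2$. Before the change, $\alpha_1$ ranges over the integers in
\[
I=[b_1,\,b_1+l-1]\cap[M-b_2-l+1,\,M-b_2]\ ,
\]
an interval with midpoint $(M+b_1-b_2)/2\le M/2-1$. After the change it ranges over $I+1$. The function $1/(g_jg_{M-j})$ is symmetric about $M/2$ and increases strictly towards that point, and $\max I+1$ is closer to $M/2$ than $\min I$ is. So the change enlarges $\cM$, which is impossible.

Hence the $b_k$ are the $t_k$ in some order. Every $\cH_t$ satisfies the hypotheses, and its size is read off from the formula for $w$, so both parts follow.
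\end{proof}

\section{Slackness of the Old Bound}\label{slack}

Theorem \ref{old}(b) is sharp when $l=1$, when $p=2$, and when $l>n$. Beyond these cases it almost never is.

\begin{proposition}\label{strict}
If $p\ge3$, $2\le l\le n$, and $(p,l)\ne(3,2)$, then the maximum in Theorem \ref{main} is strictly less than the bound in Theorem \ref{old}(b).
\end{proposition}

\begin{proof}
Suppose $\cH_t$ attains that bound, and let $B$ be its set of shapes. Since $l\le n$, some shape is missing from $B$. So $|B|=l^{p-1}$, and no shape outside $B$ has a larger value of $w$ than a shape in $B$. Call a shape \emph{heavy} if its value of $w$ exceeds $\min_Bw$. All rearrangements of a heavy shape belong to $B$.

The set $B$ contains $\alpha=(t_1,\dots,t_{p-1},u)$ and $\beta=(t_1+l-1,\dots,t_{p-1}+l-1,v)$, where $u-v=(p-1)(l-1)$. If $u>t_k+l$, moving a unit from the last entry of $\alpha$ to the $k$th gives a heavy shape with an entry $u-1$ that is forbidden in position $k$. So $u\le t_k+l$. In the same way $\beta$ shows that $v\ge t_k-1$. Therefore $(p-2)(l-1)\le2$.

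This leaves $(p,l)=(3,3)$ and $(4,2)$, with equality throughout: all $t_k$ have one value $s$, while $u=s+l$ and $v=s-1\ge0$. Neither $\alpha$ nor $\beta$ is then heavy, so $w(\alpha)=w(\beta)$. In the two cases this says $d_sd_{s+3}=d_{s+1}d_{s+2}$ and $d_sd_{s+2}=d_{s+1}^2$. Both are false, because $d_{j+1}/d_j$ strictly decreases for $j\ge1$.
\end{proof}

We have no closed formula for the best $t$ in Theorem \ref{main}, and any such formula would have to involve $q$. Take $n=7$, $p=6$, and $l=2$. For large $q$ the six rearrangements of $(2,1,1,1,1,1)$ dominate all other shapes, and only $\cH_5$ contains all six. For $q=2$, however, $|\cH_5|=\frac{1932}{1512}g_7$ while $|\cH_4|=\frac{1969}{1512}g_7$.

\section{Sequences That Do Not Span}\label{partial}

Following \cite{bz}, call any independent sequence of flats a \emph{partial Meshalkin sequence}. The freedom to choose weights in Theorem \ref{homog} lets us handle these too.

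\begin{corollary}\label{partialmain}
Let $p\ge1$. Among families of partial Meshalkin sequences of length $p$ in which each $\cM_k$ is $l_k$-chain-free, every largest one consists of all such sequences with shape in some product $L_1\times\dots\times L_p$, where $|L_k|\le l_k$.
\end{corollary}

\begin{proof}
Extend each sequence by every complement of its join. Give the resulting Meshalkin sequences the weight $\omega(\alpha)=q^{-\alpha_{p+1}(n-\alpha_{p+1})}$, so that their total weight is $|\cM|$. Conversely, the weight of any family of Meshalkin sequences of length $p+1$ is at most the number of its truncations to length $p$. Apply Theorem \ref{homog}(a) with $l_{p+1}=n+1$.
\end{proof}

For antichains, then, a largest family again consists of all sequences of one shape. The closing conjecture of \cite{bz} proposes ranks near $n/(p+1)$, but those ranks are best for counting the extended sequences and need not be best for the partial ones. For example, $\bbP^5(2)$ has $651\cdot560=364560$ ordered pairs of skew lines and $1395\cdot512=714240$ ordered pairs of complementary planes.

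\end{document}
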